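\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathcal P}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Entropy gradient flows on domains with arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every bounded, finitely connected planar domain, however irregular its boundary, the Neumann heat flow is the unique Wasserstein gradient flow of the entropy for the relaxed slope. This fails for an infinitely connected planar domain and for a topological ball in each dimension $n\ge3$, where one initial density has a continuum of gradient flows. On an arbitrary metric measure space of finite mass, a gradient flow for the descending slope is the heat flow as soon as the slope stays finite along it.
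\end{abstract}

\section{Introduction}

In all that follows, $(X,d)$ is a complete separable metric space and $m$ is a finite Borel measure on $X$. We impose no curvature condition. Two evolutions are attached to these data. One is the \emph{heat flow} $P_t$, the gradient flow in $L^2(m)$ of the \emph{Cheeger energy}
\[
\Ch(u)=\inf\Big\{\liminf_{n\to\infty}\frac12\int(\lip u_n)^2\,dm:\ u_n\text{ Lipschitz},\ u_n\to u\text{ in }L^2(m)\Big\}.
\]
The other is the gradient flow in the Wasserstein space $(\P(X),W_2)$ of the \emph{Boltzmann entropy}
\[
\Ent(\mu)=\int\rho\log\rho\,dm\quad\text{if }\mu=\rho m,\qquad \Ent(\mu)=\infty\quad\text{if }\mu\not\ll m.
\]
The latter is defined by the energy-dissipation equality, using either the descending slope $S$ of $\Ent$ or its lower semicontinuous relaxation $S_*$; see Definition \ref{def:gf}.

That the two evolutions agree on $\R^n$ was discovered by Jordan, Kinderlehrer and Otto \cite{JKO}. Ambrosio, Gigli and Savar\'e \cite{AGS14} proved it whenever $S$ is both lower semicontinuous and an upper gradient, in particular under the CD$(K,\infty)$-condition. Without assumptions on the space, they obtained convergence of the JKO scheme and uniqueness among curves with uniformly bounded densities. Particular spaces without a curvature bound are treated in \cite{Ju,AS,EFMM}.

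The basic example without a curvature bound is a non-convex domain with its inner metric. Lierl and Sturm \cite{LS} identified the two flows on regularly $\kappa$-convex sets by a conformal change that makes the set convex. Casteras, Flaim and Monsaingeon \cite{CFM} then proved the chain rule for the entropy on smooth non-convex Riemannian domains. Both works rely on second order control of the boundary.

Our main result says that in the plane no regularity at all is needed.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded, finitely connected domain, let $X$ be its completion for the inner metric, and let $m$ be Lebesgue measure on $\Omega$. Then $S_*$ is a strong upper gradient for $\Ent$. For each curve $(\mu_t)_{t\ge0}$ in $\P(X)$ such that $\mu_0=f_0m$ has finite entropy, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu_t=f_tm$, where $f_t$ is the Neumann heat flow on $\Omega$ starting from $f_0$;
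\item[(ii)] $(\mu_t)$ is a gradient flow for $\Ent$ with respect to $S_*$.
\end{enumerate}
Moreover, every gradient flow with respect to $S$ satisfies (i).
\end{theorem}

This covers slits, spirals, fractal boundaries and boundaries of positive area. The space $X$ may be unbounded, and local compactness, volume doubling and the Poincar\'e inequality may all fail. For the sets considered in \cite{LS} one has $S=S_*$. In general the relaxed slope cannot be avoided: on some simply connected domain there is no gradient flow with respect to $S$ from a certain bounded density (Example \ref{ex:rooms}).

The last assertion of Theorem \ref{thm:main} has a counterpart on all spaces. It removes the hypothesis of lower semicontinuity from the corresponding half of \cite[Theorem 8.5]{AGS14}, and it allows the remaining hypothesis to be replaced by a condition on the single curve at hand.

\begin{theorem}\label{thm:general}
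Let $(X,d,m)$ be arbitrary and let $\mu_t=\rho_tm$ be a gradient flow for $\Ent$ with respect to $S$. Assume one of the following:
\begin{enumerate}
\item[(a)] $S(\mu_t)<\infty$ for all but countably many $t$;
\item[(b)] $S$ is a strong upper gradient for $\Ent$.
\end{enumerate}
Then $\rho_t=P_t\rho_0$ for all $t\ge0$.
\end{theorem}

The definition of a gradient flow already gives $S(\mu_t)<\infty$ for almost all $t$. We do not decide whether this alone suffices.

Our third result shows that both hypotheses of Theorem \ref{thm:main}, on the topology and on the dimension, are needed.

\begin{theorem}\label{thm:wild}
There is a bounded domain $\Omega\subset\R^2$, and for each $n\ge3$ a bounded domain $\Omega\subset\R^n$ homeomorphic to a ball, such that on its inner completion $S_*$ is not a strong upper gradient for $\Ent$. Moreover, some probability density in $\bigcap_{p<\infty}L^p(\Omega)$ is the starting point of a continuum of gradient flows with respect to $S_*$, none of which is the heat flow.
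\end{theorem}

The difficulty behind all three results is that a curve of measures with unbounded densities can move mass through parts of the space which the Cheeger energy does not see. In a finitely connected planar domain we rule this out by a conformal map onto a smooth domain. This map may distort the metric arbitrarily, but the Bishop--Jones theorem on harmonic measure implies that it keeps the relevant particle paths absolutely continuous.

This is the subject of Section \ref{sec:conf}. Section \ref{sec:chain} derives the chain rule for the entropy. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:ident}, and Theorem \ref{thm:wild} in Section \ref{sec:wild}. The known facts which we use throughout are collected in Section \ref{sec:facts}, which is independent of Sections \ref{sec:conf}--\ref{sec:wild}.

\subsection{Some preliminaries}

\subsubsection*{Slopes and gradient flows}

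We allow $W_2$ to take the value $\infty$, and we identify measures $\rho m$ with their densities. We write $\lip u$ for the pointwise Lipschitz constant and $|Du|$ for the minimal relaxed gradient, so that $\Ch(u)=\frac12\int|Du|^2dm$. The \emph{Fisher information} is $I(\rho)=8\Ch(\sqrt\rho)$. The \emph{descending slope} and the \emph{relaxed slope} are
\begin{align*}
S(\mu)&=\limsup_{W_2(\mu,\nu)\to0}\frac{[\Ent(\mu)-\Ent(\nu)]_+}{W_2(\mu,\nu)},\\
S_*(\mu)&=\inf\Big\{\liminf_{n\to\infty}S(\mu_n):\ \mu_n\to\mu\text{ weakly},\ \sup_n\Ent(\mu_n)<\infty\Big\},
\end{align*}
cf.\ \cite[Chapters 1 and 2]{AGS05}. Both are $\infty$ if $\Ent(\mu)=\infty$, and $S=0$ at isolated points of finite entropy. On every space $S_*^2=I\le S^2$ for measures of finite entropy (Lemma \ref{lem:relaxed}).

\begin{definition}\label{def:gf}
Let $g$ be $S$ or $S_*$. A \emph{gradient flow with respect to $g$} is a locally absolutely continuous curve $(\mu_t)_{t\ge0}$ in $\P(X)$ with $\Ent(\mu_0)<\infty$ and
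\begin{equation}\label{eq:EDE}
\Ent(\mu_0)=\Ent(\mu_t)+\frac12\int_0^t\big(|\dot\mu_r|^2+g(\mu_r)^2\big)\,dr\qquad\text{for all }t\ge0.
\end{equation}
We call $g$ a \emph{strong upper gradient} if $|\Ent(\mu_b)-\Ent(\mu_a)|\le\int_a^bg(\mu_t)|\dot\mu_t|\,dt$ for every absolutely continuous curve with $\Ent(\mu_a)<\infty$.
\end{definition}

We also use $\Ent$, $W_2$, $S$ and $I$ for finite measures of any mass, always comparing measures of equal mass. The quantities $W_2^2$, $S^2$ and $I$ are homogeneous of degree one. The \emph{Jensen--Shannon divergence}
\[
J(\rho,\sigma)=\int\Big(\rho\log\frac{2\rho}{\rho+\sigma}+\sigma\log\frac{2\sigma}{\rho+\sigma}\Big)dm
\]
is continuous on $L^1_+\times L^1_+$, is nonnegative, and vanishes only for $\rho=\sigma$. For finite entropies,
\begin{equation}\label{eq:J}
J(\rho,\sigma)=\Ent(\rho)+\Ent(\sigma)-\Ent(\rho+\sigma)+\log2\int(\rho+\sigma)\,dm .
\end{equation}

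\subsubsection*{Domains as metric measure spaces}

A domain $\Omega\subset\R^n$ is a connected open set. Its inner metric $d_\Omega$ is the infimum of the lengths of curves in $\Omega$. Let $X$ be the completion of $(\Omega,d_\Omega)$, equipped with Lebesgue measure on $\Omega$. The identity extends to a $1$-Lipschitz map $p:X\to\overline\Omega$. The set $\Omega$ is open in $X$, and $p^{-1}(\Omega)=\Omega$. The bounded Lipschitz functions on $X$ are the elements of $W^{1,\infty}(\Omega)$, and $\lip u=|\nabla u|$ a.e.\ for them. Hence $\Ch(u)\ge\frac12\int_\Omega|\nabla u|^2$, with equality on the closure of $W^{1,\infty}(\Omega)$ in $H^1(\Omega)$.

A planar domain is \emph{finitely connected} if its complement in the sphere has finitely many components. If it is also bounded, then $W^{1,\infty}(\Omega)$ is dense in $H^1(\Omega)$, by Koskela--Zhang \cite{KZ} and Koskela--Rajala--Zhang \cite{KRZ}. So in the setting of Theorem \ref{thm:main}, $P_t$ is the classical Neumann semigroup and $I(\rho)=\int_\Omega|\nabla\rho|^2/\rho$.

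\section{Conformal straightening}\label{sec:conf}

The goal of this section is Proposition \ref{prop:straight}, which transfers curves in $X$ to a smooth domain. Here and in Section \ref{sec:chain}, $\Omega\subset\R^2=\mathbb C$ is bounded and finitely connected.

Adding isolated boundary points to $\Omega$ changes neither $X$ nor $m$ nor $H^1(\Omega)$, so we assume that there are none. By Koebe's theorem there is a conformal map $\Phi:D\to\Omega$, where $D$ is a disc from which finitely many disjoint closed discs have been removed. Put $\Psi=\Phi^{-1}$, and fix two disjoint closed discs $B_1,B_2\subset D$. Since $D$ is smooth, it admits a bounded extension operator $H^1(D)\to H^1(\R^2)$, and every $w\in H^1_{\rm loc}(D)$ satisfies
\begin{equation}\label{eq:poincare}
\int_Dw^2\le C\int_D|\nabla w|^2+C\int_{B_i}w^2,\qquad i=1,2.
\end{equation}

\subsection{The inner boundary}

\begin{lemma}\label{lem:ext}
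The map $\Psi$ extends to a continuous map $\Psi:X\to\overline D$. If $x\in X\setminus\Omega$, then $\Psi(x)\in\partial D$, and $\Phi$ tends to $p(x)$ along some path in $D$ that ends at $\Psi(x)$.
\end{lemma}

\begin{proof}
This is the classical length-area argument. Let $x,y\in\Omega$ be joined in $\Omega$ by a curve $\gamma$ of length less than $\delta$. Let $h$ be the logarithmic cutoff with $h=1$ on $B(x,\delta)$ and $h=0$ outside $B(x,\sqrt\delta)$. Its Dirichlet integral is $4\pi/\log(1/\delta)$. If $\delta$ is small, independently of $x$, then $h$ vanishes on $\Phi(B_1)$ or on $\Phi(B_2)$. By conformal invariance and \eqref{eq:poincare}, $h\circ\Phi$ has an extension $w\in H^1(\R^2)$ with $\|w\|^2_{H^1}\le C/\log(1/\delta)$.

The function $w$ is continuous in $D$ and equals $1$ on $\Psi(\gamma)$. This curve meets every line orthogonal to the segment $[\Psi(x),\Psi(y)]$ through a point of that segment. On almost every such line, the one-dimensional $H^1$-norm of $w$ is at least $1$. Thus $|\Psi(x)-\Psi(y)|\le C/\log(1/\delta)$, and $\Psi$ is uniformly continuous for $d_\Omega$.

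Given $x\in X\setminus\Omega$, join the points of a rapidly convergent sequence by short curves. This yields a path in $\Omega$ converging to $x$ in $X$, and its image under $\Psi$ is the required path. If $\Psi(x)$ were in $D$, then $p(x)=\Phi(\Psi(x))$ would be in $\Omega$, which is impossible.
\end{proof}

\subsection{Curves that touch the boundary}

We use the local F.\ and M.\ Riesz theorem of Bishop and Jones. Harmonic measure is the image of normalized arclength under the boundary values of the Riemann map, so it can be stated as follows.

\begin{theorem}[{\cite[Theorem 1]{BJ}}]\label{thm:BJ}
Let $F$ map the unit disc conformally onto a bounded domain, and let $E$ be a compact subset of a rectifiable curve with $\mathcal H^1(E)=0$. Then the points of the unit circle at which $F$ has a nontangential limit in $E$ form a set of length zero.
\end{theorem}

\begin{proposition}\label{prop:straight}
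Let $\gamma:[0,T]\to X$ be absolutely continuous, with $\gamma_t\in\Omega$ for a.e.\ $t$ and
\[
\int_0^T|\Psi'(\gamma_t)|\,|\dot\gamma_t|\,dt<\infty .
\]
Then $\Psi\circ\gamma$ is absolutely continuous, with derivative $\Psi'(\gamma_t)\dot\gamma_t$ a.e.
\end{proposition}

\begin{proof}
The set $N=\{t:\gamma_t\notin\Omega\}$ is compact and null. Hence $E=p(\gamma(N))$ is a compact subset of length zero of the rectifiable curve $p\circ\gamma$. We claim that
\begin{equation}\label{eq:null}
\mathcal H^1\big(\Psi(\gamma(N))\big)=0 .
\end{equation}

Fix $\zeta\in\partial D$. For small $r$, the set $D\cap B(\zeta,r)$ is a Jordan domain bounded by two circular arcs. Let $\varphi$ map the unit disc conformally onto it. Then $\varphi$ is a homeomorphism of the closures, and it is analytic across the arc that corresponds to $\partial D\cap B(\zeta,r)$.

Let $x\in\gamma(N)$ with $\Psi(x)\in B(\zeta,r)$. By Lemma \ref{lem:ext}, the bounded conformal map $F=\Phi\circ\varphi$ tends to $p(x)\in E$ along a path ending at $\varphi^{-1}(\Psi(x))$. By Lindel\"of's theorem \cite{Po}, $p(x)$ is also the nontangential limit of $F$ at that point. Theorem \ref{thm:BJ} shows that these points form a null set. So $\Psi(\gamma(N))\cap B(\zeta,r)$ has length zero, and a finite covering of $\partial D$ gives \eqref{eq:null}.

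Let $h$ be either coordinate of $\Psi\circ\gamma$. It is continuous, it is locally absolutely continuous outside $N$ with integrable derivative, and $h(N)$ is null by \eqref{eq:null}. For $s<t$ the set $h([s,t])$ is an interval, so
\[
|h(t)-h(s)|\le|h([s,t])|=|h([s,t]\setminus N)|\le\int_{[s,t]\setminus N}|h'|\,dr.\qedhere
\]
\end{proof}

\subsection{Weights of finite Fisher information}

Part (ii) of the next lemma is an estimate of the kind used to prove Markov uniqueness for generalized Schr\"odinger operators; compare \cite{RZ,CF}.

\begin{lemma}\label{lem:weight}
Let $u\in H^1(\Omega)$ be nonnegative.
\begin{enumerate}
\item[(i)] We have $\int_\Omega|\Psi'|^2u^2\le C\|u\|_{H^1(\Omega)}^2$, where $C$ does not depend on $u$.
\item[(ii)] Let $\beta:[0,\infty)\to\R$ be Lipschitz and constant on some interval $[M,\infty)$. Then there are uniformly bounded $\psi_n\in C^\infty(\R^2)$ such that $\psi_n\circ\Psi\to\beta(u)$ a.e.\ and
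\[
u\,\nabla(\psi_n\circ\Psi)\rightharpoonup u\,\nabla\beta(u)\qquad\text{weakly in }L^2(\Omega).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=u\circ\Phi$. Then $\int_D|\nabla w|^2=\int_\Omega|\nabla u|^2$ and $\int_Dw^2=\int_\Omega|\Psi'|^2u^2$. Since $\Psi'$ is bounded on $\Phi(B_1)$, (i) follows from \eqref{eq:poincare}.

For (ii), extend $w$ to a nonnegative function in $H^1(\R^2)$. Put $b=\beta(w)$ and $\psi_n=b*\eta_n$, where $\eta_n$ is a standard mollifier at scale $1/n$. Then $\psi_n\to b$ and $\nabla\psi_n\to\nabla b$ a.e. As $\int_\Omega u^2|\nabla(\psi_n\circ\Psi)|^2=\int_Dw^2|\nabla\psi_n|^2$, it suffices to bound $w\nabla\psi_n$ in $L^2(\R^2)$.

On $\{w\le2M\}$ its norm is at most $2M\|\nabla b\|_2$. If $w(x)>2M$ and $b(y)\ne b(x)$, then $w(y)<M$ and so $w(x)\le2(w(x)-w(y))$. Thus for $w(x)>2M$ and all $y$,
\[
w(x)\,|b(y)-b(x)|\le4\|\beta\|_\infty|w(y)-w(x)| .
\]
Since $\nabla\psi_n(x)=\int\nabla\eta_n(h)\,(b(x-h)-b(x))\,dh$, we conclude that
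\[
\|w\nabla\psi_n\|_{L^2(\{w>2M\})}\le4\|\beta\|_\infty\int|\nabla\eta_n(h)|\,\|w(\cdot-h)-w\|_2\,dh\le C\|\nabla w\|_2.\qedhere
\]
\end{proof}

\section{Controlling the entropy}\label{sec:chain}

We now prove the chain rule. The curve of measures is regularized in time only, where the convexity of the Fisher information is available. The spatial regularization is applied to the test function.

Let $(\mu_t)_{t\in[0,T]}$ be an absolutely continuous curve in $\P(X)$ with
\begin{equation}\label{eq:finite}
\int_0^T\big(|\dot\mu_t|^2+S_*(\mu_t)^2\big)\,dt<\infty .
\end{equation}
For a.e.\ $t$ the measure $\mu_t=\rho_tm$ then has finite entropy, and $I(\rho_t)=S_*(\mu_t)^2$. Let $\pi$ be a measure on paths as in Proposition \ref{prop:lisini}. By Fubini's theorem, $\pi$-a.e.\ path lies in $\Omega$ at a.e.\ time. Let $v_t(x)\in\R^2$ be the conditional expectation of $\dot\gamma_t$ given $\gamma_t=x$, and put $j=\rho v$. By Jensen's inequality, $\int|j_t|^2/\rho_t\le|\dot\mu_t|^2$.

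\begin{theorem}\label{thm:chain}
Under \eqref{eq:finite}, $\Ent(\mu_t)$ is finite for every $t$, and for all $0\le s<t\le T$
\begin{equation}\label{eq:chain}
\Ent(\mu_t)-\Ent(\mu_s)=\int_s^t\!\!\int_\Omega\nabla\rho_r\cdot v_r\,dm\,dr .
\end{equation}
In particular $|\Ent(\mu_t)-\Ent(\mu_s)|\le\int_s^tS_*(\mu_r)|\dot\mu_r|\,dr$.
\end{theorem}

\begin{proof}
\emph{Step 1: the continuity equation.} Lemma \ref{lem:weight}(i) with $u=\sqrt{\rho_t}$ gives
\[
\int\!\!\int_0^T|\Psi'(\gamma_t)|\,|\dot\gamma_t|\,dt\,d\pi\le C\int_0^T\big(1+I(\rho_t)\big)^{1/2}|\dot\mu_t|\,dt<\infty .
\]
So $|\Psi'||j|$ is integrable on $[0,T]\times\Omega$, and Proposition \ref{prop:straight} applies to $\pi$-a.e.\ path. Differentiating $\psi(\Psi(\gamma_t))$ and integrating against $\pi$, we get
\begin{equation}\label{eq:CE}
\int\psi\circ\Psi\,d(\mu_t-\mu_s)=\int_s^t\!\!\int_\Omega\nabla(\psi\circ\Psi)\cdot j_r\,dm\,dr\qquad\text{for all }\psi\in C^1(\R^2).
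\end{equation}
We extend the curve to $[-T,2T]$ by reflection, with $j$ changing sign. This preserves \eqref{eq:finite} and \eqref{eq:CE}.

\emph{Step 2: mollification in time.} By a \emph{kernel} we mean a probability density $\eta\in C_c^\infty(-T,T)$. Let $\rho^\eta=\eta*\rho$ and $j^\eta=\eta*j$, the convolution being in time. Then $t\mapsto\rho_t^\eta$ is $C^1$ with values in $L^1(\Omega)$, and for every $t\in[0,T]$
\[
\int\psi\circ\Psi\;\partial_t\rho_t^\eta\,dm=\int\nabla(\psi\circ\Psi)\cdot j_t^\eta\,dm .
\]
By convexity,
\begin{equation}\label{eq:jensen}
\frac{|\nabla\rho^\eta|^2}{\rho^\eta}\le\eta*\frac{|\nabla\rho|^2}{\rho},\qquad
\frac{|j^\eta|^2}{\rho^\eta}\le\eta*\frac{|j|^2}{\rho}.
\end{equation}
Thus for each $t$ the function $u=\sqrt{\rho_t^\eta}$ belongs to $H^1(\Omega)$, and $j_t^\eta$ is $u$ times a field in $L^2(\Omega)$.

For $M>1$ let $e_M$ be the convex $C^1$ function that equals $r\log r$ on $[1/M,M]$ and is affine on either side of this interval. Put $E_M(\rho)=\int e_M(\rho)\,dm$. This functional is continuous on $L^1$, and it increases to $\Ent$ as $M\to\infty$. Lemma \ref{lem:weight}(ii) with $\beta(u)=e_M'(u^2)$ allows us to replace $\psi\circ\Psi$ by $e_M'(\rho^\eta_t)$. Hence
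\begin{equation}\label{eq:EM}
E_M(\rho_t^\eta)-E_M(\rho_s^\eta)=\int_s^t\!\!\int\mathbf 1_{\{1/M<\rho^\eta<M\}}\frac{\nabla\rho^\eta\cdot j^\eta}{\rho^\eta}\,dm\,dr .
\end{equation}

\emph{Step 3: passage to the limit.} Let $\eta_k$ be any kernels whose supports shrink to $0$. Then $\rho^{\eta_k}$, $\nabla\rho^{\eta_k}$ and $j^{\eta_k}$ converge in $L^1([0,T]\times\Omega)$. Since $\nabla\rho=0$ a.e.\ on level sets of $\rho$, the integrand in \eqref{eq:EM} converges in measure to $\mathbf 1_{\{1/M<\rho<M\}}\nabla\rho\cdot v$. By \eqref{eq:jensen} it is dominated by $\eta_k*\big((|\nabla\rho|^2+|j|^2)/\rho\big)$, which converges in $L^1$. So the right hand side of \eqref{eq:EM} converges. Letting $k\to\infty$ and then $M\to\infty$, we obtain
\[
\Ent(\mu_t)=\Ent(\mu_s)+\int_s^t\!\!\int\nabla\rho\cdot v\,dm\,dr
\]
whenever the kernels can be chosen so that
\begin{equation}\label{eq:strong}
\rho_s^{\eta_k}\to\rho_s\quad\text{and}\quad\rho_t^{\eta_k}\to\rho_t\qquad\text{in }L^1(\Omega).
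\end{equation}

For standard mollifiers, \eqref{eq:strong} holds for a.e.\ $s$ and $t$. So the entropy is bounded on a set of times of full measure, and by lower semicontinuity on all of $[0,T]$. In particular all $\mu_t$ have densities, these are uniformly integrable, and $t\mapsto\rho_t$ is weakly continuous in $L^1$.

For arbitrary $s$ and $t$, the pair $(\rho_s^{\eta_k},\rho_t^{\eta_k})$ therefore converges weakly to $(\rho_s,\rho_t)$. By Mazur's lemma, suitable convex combinations of the tails of this sequence converge strongly. Convex combinations of kernels are kernels, so \eqref{eq:strong} can always be achieved. This proves \eqref{eq:chain}. The last assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Heat flow as gradient flow for the entropy}\label{sec:ident}

\subsection{Planar domains}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a nonconstant absolutely continuous curve with $\int S_*(\mu_s)|\dot\mu_s|\,ds<\infty$. Parametrize it by arclength $s$, and then by the time $t$ with $dt=ds/(1+S_*(\mu_s))$. The new speed is $1+S_*$, and
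\[
\int\big(|\dot\mu_t|^2+S_*^2\big)\,dt\le2\int(1+S_*)\,ds<\infty.
\]
So Theorem \ref{thm:chain} applies, and $S_*$ is a strong upper gradient.

Next consider the dissipation inequality
\begin{equation}\label{eq:EDI}
\Ent(\mu_0)\ge\Ent(\mu_t)+\frac12\int_0^t\big(|\dot\mu_r|^2+S_*(\mu_r)^2\big)\,dr\qquad\text{for all }t\ge0 .
\end{equation}
If $f_0\in L^2$, the heat flow satisfies \eqref{eq:EDI} by Proposition \ref{prop:AGS}(iii). For general $f_0$, apply this to the normalized truncations of $f_0$. Their entropies converge to $\Ent(f_0)$, their heat flows converge in $L^1$, and all terms on the right are lower semicontinuous. So \eqref{eq:EDI} holds in this case too. Theorem \ref{thm:chain} and Young's inequality give the opposite inequality, which proves (i)$\Rightarrow$(ii).

Every gradient flow with respect to $S_*$ or $S$ satisfies \eqref{eq:EDI}. It remains to see that \eqref{eq:EDI} has only one solution, and here we use Gigli's argument \cite{Gi}. Let $\mu_t$ and $\nu_t$ be two solutions starting from $\mu_0$, and let $\lambda_t=(\mu_t+\nu_t)/2$. Since $W_2^2$ and $I$ are convex, Theorem \ref{thm:chain} applies to $\lambda_t$ and gives
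\[
\Ent(\lambda_t)\ge\Ent(\mu_0)-\frac12\int_0^t\big(|\dot\lambda_r|^2+I(\lambda_r)\big)\,dr\ge\frac{\Ent(\mu_t)+\Ent(\nu_t)}2 .
\]
Strict convexity of the entropy forces $\mu_t=\nu_t$.
\end{proof}

\begin{remark}
The same proof applies to every bounded $H^1$-extension domain in $\R^n$, for instance to every Lipschitz domain. One takes $D=\Omega$ and $\Psi=p$. Then Proposition \ref{prop:straight} and Lemma \ref{lem:weight}(i) are trivial, and $C^\infty(\R^n)$ is dense in $H^1(\Omega)$.
\end{remark}

\begin{example}[No gradient flow for the descending slope]\label{ex:rooms}
Let $Q=(0,1)\times(-1,0)$. For each $k\ge1$ choose $k$ open intervals of length $r_k=4^{-k-1}$ in $(0,1)$, all with disjoint closures. Over each such interval $L$ place the squares $A=L\times(0,r_k)$ and $B=L\times(r_k,2r_k)$. Join $Q$ to $A$, and $A$ to $B$, by a short open segment in the middle of the common side. The resulting domain is simply connected.

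Let $f_0$ be the probability density that equals a constant $c$ on the squares $A$ and vanishes elsewhere. Then $f_t=P_tf_0$ satisfies $0\le f_t\le c$ and
\[
\Big|\int\chi\,(f_t-f_0)\,dm\Big|\le\sqrt t\,\|f_0\|_2\|\nabla\chi\|_2\qquad\text{for }\chi\in H^1(\Omega).
\]
Points have zero capacity. So if the segments are short enough, $\mathbf 1_A$ and $\mathbf 1_B$ are as close in $L^2$ as we wish to functions $\chi$ of arbitrarily small energy. We can thus arrange that, for the $k$-th family and all $t\le k$, the mean of $f_t$ is at least $3c/4$ on $A$ and at most $c/4$ on $B$.

Now replace $f_t$ by its mean on each of the $k$ sets $A\cup B$. The entropy drops by at least $c'kr_k^2$, where $c'>0$ is independent of $k$. The measure moves by at most $C\sqrt k\,r_k^2$ in $W_2$. Letting $k\to\infty$ shows that $S(f_t)=\infty$ for all $t\ge0$. By Theorem \ref{thm:main}, no gradient flow with respect to $S$ starts from $f_0$.
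\end{example}

\subsection{Arbitrary metric measure spaces}

In this subsection $(X,d,m)$ is arbitrary, and $\mu_t=\rho_tm$ is as in Theorem \ref{thm:general}. We cannot average $\mu_t$ with the heat flow as above, because the heat flow may have infinite slope. Instead we compare $\rho_t$ with a fixed Lipschitz density, integrate in time, and only then pass to Sobolev densities. The resulting inequality plays the role of B\'enilan's integral solutions \cite{Be}.

We call a function \emph{admissible} if it lies between two positive constants.

\begin{lemma}\label{lem:AC}
The map $t\mapsto\rho_t$ is continuous in $L^1$. For every admissible Lipschitz function $\sigma$, the function $F(t)=\Ent(\rho_t+\sigma)$ is locally absolutely continuous.
\end{lemma}

\begin{proof}
By \eqref{eq:EDE}, $\Ent(\rho_t)$ is continuous in $t$. Since $\Ent$ is lower semicontinuous,
\[
J(\rho_s,\rho_t)=\Ent(\rho_s)+\Ent(\rho_t)-2\Ent\big((\rho_s+\rho_t)/2\big)\to0\qquad\text{as }s\to t.
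\]
Pinsker's inequality gives continuity in $L^1$, and then $F$ is continuous by \eqref{eq:J}.

By Lemmas \ref{lem:relaxed} and \ref{lem:sub},
\[
S(\rho_t+\sigma)\le k(t):=\big(S(\rho_t)^2+S(\sigma)^2\big)^{1/2},
\]
and $k$ is locally square integrable. The curve $\rho_t+\sigma$ has speed at most $|\dot\mu_t|$. In case (b) the claim follows at once.

In case (a), regard $F$ and $k$ as functions of $\ell=t+\int_0^t|\dot\mu_r|\,dr$. Then $k$ is locally integrable in $\ell$. Outside a countable set, $k$ is finite, the lower right Dini derivative of $F$ is at least $-k$, and its upper left Dini derivative is at most $k$.

Let $\tilde k\ge k$ be lower semicontinuous and locally integrable. A continuous function with a nonnegative one-sided lower Dini derivative outside a countable set is nondecreasing \cite[Chapter VI]{Sa}. So both functions $\int\tilde k\,d\ell\pm F$ are nondecreasing. Hence $F$ is locally absolutely continuous in $\ell$, and therefore in $t$.
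\end{proof}

\begin{lemma}\label{lem:integral}
Let $\sigma$ be admissible with $I(\sigma)<\infty$. Let $\xi\in L^\infty$ and $G\in L^2$ satisfy
\begin{equation}\label{eq:dual}
\Big|\int\varphi\,\xi\,dm\Big|\le\int G\lip\varphi\,dm\qquad\text{for all bounded Lipschitz }\varphi .
\end{equation}
Then for $s<t$,
\begin{align*}
\Ent(\rho_s+\sigma)-\Ent(\rho_t+\sigma)\le{}&\Ent(\rho_s)-\Ent(\rho_t)+\int_s^t\!\!\int\xi\log(\rho_r+\sigma)\,dm\,dr\\
&+\frac{t-s}2\Big(I(\sigma)+\int\frac{G^2}\sigma\,dm\Big).
\end{align*}
\end{lemma}

\begin{proof}
Suppose first that $\sigma$ is Lipschitz, and let $F$ and $k$ be as in the previous proof. Fix a time $r$ at which $F'(r)$ and $|\dot\mu_r|$ exist and $k(r)<\infty$. For small $h>0$ put $\lambda_h=\rho_{r+h}+\sigma+h\xi$. Note that $\int\xi\,dm=0$ by \eqref{eq:dual}. Lemma \ref{lem:transport} gives
\[
W_2^2(\rho_r+\sigma,\lambda_h)\le W_2^2(\rho_r,\rho_{r+h})+W_2^2(\sigma,\sigma+h\xi)\le h^2\Big(|\dot\mu_r|^2+\int\frac{G^2}\sigma\,dm+o(1)\Big).
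\]
On the other hand, by Taylor's formula and the $L^1$-continuity of $\rho$,
\[
\Ent(\lambda_h)=F(r+h)+h\int\xi\log(\rho_r+\sigma)\,dm+o(h).
\]
Since $S(\rho_r+\sigma)\le k(r)$, Young's inequality yields
\[
-F'(r)-\int\xi\log(\rho_r+\sigma)\,dm\le\frac12\Big(S(\mu_r)^2+|\dot\mu_r|^2+S(\sigma)^2+\int\frac{G^2}\sigma\,dm\Big).
\]
We integrate this using Lemma \ref{lem:AC} and \eqref{eq:EDE}. By Lemma \ref{lem:relaxed} we obtain the claim with $\int(\lip\sigma)^2/\sigma\,dm$ in place of $I(\sigma)$.

For general $\sigma$, use the Lipschitz approximations from Proposition \ref{prop:AGS}(i). They obey the same two-sided bounds as $\sigma$, so every term converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\sigma_0$ be admissible and $\sigma_t=P_t\sigma_0$. For $\delta>0$ put
\[
\bar\sigma_t=\frac1\delta\int_t^{t+\delta}\sigma_r\,dr,\qquad
\xi_t=\partial_t\bar\sigma_t=\frac{\sigma_{t+\delta}-\sigma_t}\delta,\qquad
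G_t=\frac1\delta\int_t^{t+\delta}|D\sigma_r|\,dr .
\]
By Proposition \ref{prop:AGS}(iii), $\bar\sigma_t$ is admissible, $\xi_t$ is bounded, and $(\xi_t,G_t)$ satisfies \eqref{eq:dual}. By convexity, both $I(\bar\sigma_t)$ and $\int G_t^2/\bar\sigma_t\,dm$ are at most the continuous function
\[
\bar I(t)=\frac1\delta\int_t^{t+\delta}I(\sigma_r)\,dr.
\]

For $s<t$, apply Lemma \ref{lem:integral} to $(\bar\sigma_s,\xi_s,G_s)$ and add the identity
\[
\Ent(\rho_t+\bar\sigma_s)-\Ent(\rho_t+\bar\sigma_t)=-\int_s^t\!\!\int\xi_r\log(\rho_t+\bar\sigma_r)\,dm\,dr .
\]
The function $(r,r',r'')\mapsto\int\xi_r\log(\rho_{r'}+\bar\sigma_{r''})\,dm$ is continuous. So the two integrals containing $\xi$ cancel up to $o(t-s)$, uniformly on $[0,T]$. Summing over finer and finer partitions of $[0,T]$, we find
\[
\Ent(\rho_0+\bar\sigma_0)-\Ent(\rho_T+\bar\sigma_T)\le\Ent(\rho_0)-\Ent(\rho_T)+\int_0^T\bar I(t)\,dt .
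\]
As $\delta\to0$, the last integral tends to $\int_0^TI(\sigma_t)\,dt=\Ent(\sigma_0)-\Ent(\sigma_T)$. By \eqref{eq:J} and conservation of mass, we arrive at
\[
J(\rho_T,P_T\sigma_0)\le J(\rho_0,\sigma_0).
\]
Finally let $\sigma_0=\min\{\max\{\rho_0,1/n\},n\}$ and $n\to\infty$. Both $J$ and $P_T$ are continuous in $L^1$, so $J(\rho_T,P_T\rho_0)=0$.
\end{proof}

\section{Domains with many gradient flows}\label{sec:wild}

This section contains the proof of Theorem \ref{thm:wild}. We join two reservoirs by a self-similar system of rooms. The rooms have infinite resistance for Lebesgue measure, but finite resistance for a slowly growing density. Mass can then pass from one reservoir to the other at bounded speed while the Fisher information stays small. The mechanism is related to the gap between the two notions of weighted Sobolev space studied in \cite{Zh}.

The construction depends on a small parameter $\kappa\in(0,1)$. The constants $c,C>0$ below do not depend on $\kappa$.

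\subsection{The domain}

Let $K\subset[0,1]$ be the middle-third Cantor set. Put $O_0=(-1,0)\cup(1,2)$. For $k\ge1$ let $O_k$ be the union of the $2^{k-1}$ gaps of $K$ of length $3^{-k}$. Let
\[
K_k=\{y\in\R:\dist(y,K)<3^{-k-1}\}.
\]
This set consists of $2^k$ intervals, one around each closed interval of the $k$-th stage of the construction of $K$, and $|K_k|\le2(2/3)^k$. The \emph{rooms of generation $k$} are the rectangles that make up $O_k\times K_k$.

For $j\ge1$ let $R_j=3^{-j}/10$, and let $\eps_j\in(0,R_j)$ be fixed below. The \emph{corridors of generation $j$} are the strips $(-1,2)\times(y-\eps_j,y+\eps_j)$, where $y$ is the midpoint of a gap of length $3^{-j}$. Let $\Omega$ be the union of all rooms and corridors. Each room meets a corridor, and each corridor meets the two rooms of generation $0$. So $\Omega$ is a bounded domain.

If $y$ is such a midpoint and $|y'-y|\le R_j$, then $y'\in K_k$ holds exactly for $k<j$. Hence a corridor of generation $j$ crosses only rooms of generation less than $j$. It leaves them at \emph{doors}, centered at points $z=(a,y)$ with $a\in K$. There are fewer than $4^j$ doors of generation $j$. The discs $B(z,R_j)$ around all the doors are pairwise disjoint, and each of them meets just one room and one corridor.

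Define $\chi_j\in W^{1,\infty}(\Omega)$ as follows. It equals $1$ on the parts of the corridors of generation $j$ that lie outside the rooms. In the rooms it is the sum of the logarithmic cutoffs that equal $1$ on $B(z,\eps_j)$ and vanish outside $B(z,R_j)$, where $z$ runs over the doors of generation $j$. Elsewhere it is $0$. Since $\int|\nabla\chi_j|^2\le2\pi4^j/\log(R_j/\eps_j)$, we can choose the $\eps_j$ so that
\begin{equation}\label{eq:doors}
\sum_{j\ge1}(j+1)^2\int_\Omega|\nabla\chi_j|^2\le\kappa^2 .
\end{equation}
Put $\zeta_n=1-\sum_{j\le n}\chi_j$ and $\zeta=\lim_n\zeta_n$. Then $0\le\zeta\le1$, and $\zeta=0$ outside the rooms.

\subsection{A curve that dissipates too much entropy}

Let $U=2$ on $(-1,0)$, let $U=1$ on $(1,2)$, and let $U=k+1$ on $O_k$ for $k\ge1$. Put $u(x,y)=U(x)\zeta(x,y)$. The rooms of generation $k$ have total area at most $C(4/9)^k$. Hence $u\in L^p$ for all $p<\infty$, and $Z=\int u^2$ lies in $[c,C]$.

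Let $Q_-=(-1,-\frac14)\times K_0$ and $Q_+=(\frac54,2)\times K_0$. Then $u=2$ on $Q_-$ and $u=1$ on $Q_+$. Fix a nonzero $h_-\in C_c^\infty(Q_-)$ with $0\le h_-\le1$, and put $h_+(x,y)=h_-(1-x,y)$. We consider the probability densities
\[
f_s=Z^{-1}\big(u^2+s(h_+-h_-)\big),\qquad0\le s\le\kappa .
\]
Their entropy decreases at a definite rate:
\begin{equation}\label{eq:rate}
-\frac d{ds}\Ent(f_s)=\frac1Z\int h_-\log\frac{4-sh_-}{1+sh_-}\,dm\in[c,C].
\end{equation}

\begin{lemma}\label{lem:small}
For all $s\in[0,\kappa]$ we have $S_*(f_s)\le C\kappa$.
\end{lemma}

\begin{proof}
For $N,L\ge1$ we define a Lipschitz function $U_N$ on $(-1,2)$. It equals $U$ on $O_0\cup\dots\cup O_N$. Across each of the $2^N$ remaining closed intervals it has to change by some amount $\Delta$ with $|\Delta|\le N$. For $N<k\le N+L$, such an interval contains $2^{k-N-1}$ gaps of length $3^{-k}$. On each of these gaps we let $U_N$ change linearly by $\Delta\,2^{N+1-k}/L$, and it does not change elsewhere in the interval. Then $0\le U_N\le U$ outside $K$, and
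\[
\int_{\rm rooms}|U_N'|^2\le2^N\sum_{k=N+1}^{N+L}2^{k-N-1}\Big(\frac{N2^{N+1-k}}L\Big)^23^k|K_k|\le\frac{N^24^{N+1}}L .
\]
Choose $L$ so that this is at most $1/N$.

The functions $U_N\zeta_n$ belong to $W^{1,\infty}(\Omega)$. The $\nabla\chi_j$ have disjoint supports, and $U_N\le j+1$ wherever $\nabla\chi_j\ne0$. By \eqref{eq:doors} and dominated convergence,
\[
\limsup_{n\to\infty}\|\nabla(U_N\zeta_n)\|_2\le N^{-1/2}+\kappa .
\]
Moreover $U_N\zeta_n\to u$ in $L^2$ as first $n\to\infty$ and then $N\to\infty$. So $2\Ch(u)\le\kappa^2$.

Finally, $\sqrt{Zf_s}=u+w_s$ with $w_s\in C_c^\infty(Q_-\cup Q_+)$ and $\|\nabla w_s\|_2\le Cs$. Hence $I(f_s)\le C\kappa^2$, and Lemma \ref{lem:relaxed} gives the claim.
\end{proof}

\begin{lemma}\label{lem:speed}
For all $s,s'\in[0,\kappa]$ we have $c|s-s'|\le W_2(f_s,f_{s'})\le C|s-s'|$.
\end{lemma}

\begin{proof}
The lower bound follows by testing with the $1$-Lipschitz function $x$.

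For the upper bound let $r(x)=\dist(x,K)$. For $y_0\in K$ and $|\omega|<\frac14$ consider
\[
\gamma(x)=\big(x,\,y_0+\omega r(x)\big),\qquad x\in(-1,2)\setminus K .
\]
Over $O_k$ this path lies in a room of generation $k$. It avoids the discs around the doors. Indeed, a point $(x,y)$ in such a disc has $r(x)<R_j$ and $\dist(y,K)>4R_j$. Thus $\zeta=1$ along $\gamma$.

We claim that $\gamma$ is $2$-Lipschitz for $d_\Omega$. Let $x<x'$, and take $j$ so large that both points lie in $O_0\cup\dots\cup O_{j-1}$. Follow $\gamma$ over this set. Cross each of the at most $2^{j-1}$ intervals in between through one corridor of generation $j$, namely the one whose height lies in the same interval of stage $j-1$ as $y_0$. In each room concerned, the door is on the same side as the end of the path, at distance at most $3^{1-j}$ from it. The detours therefore have total length at most $C(2/3)^j$. Letting $j\to\infty$ proves the claim, so $\gamma$ extends to a $2$-Lipschitz curve in $X$.

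Now choose $y_0$ according to the natural probability measure on $K$, and choose $\omega$ uniformly. Let $b(x,\cdot)$ be the density of $y_0+\omega r(x)$. With $\alpha=\log2/\log3$, intervals of length $r$ have Cantor measure at most $Cr^\alpha$. Hence $b\le Cr(x)^{\alpha-1}$, and
\[
\int_{O_k\times K_k}b^2\le C\int_{O_k}r(x)^{\alpha-1}dx\le C2^k3^{-k\alpha}=C .
\]
It follows that
\begin{equation}\label{eq:resist}
\int_\Omega\frac{b^2}{u^2}\le C\sum_{k\ge0}\frac1{(k+1)^2}\le C .
\end{equation}

Let $\varphi$ be bounded and Lipschitz on $X$. Since $K$ is a null set, integration along the paths gives
\[
\Big|\int\varphi(x',y)b(x',y)\,dy-\int\varphi(x,y)b(x,y)\,dy\Big|\le2\int_\Omega b\lip\varphi\,dm .
\]
Average this over $x\in(-1,-\frac14)$ and $x'\in(\frac54,2)$. On $Q_\pm$ both $b$ and $h_\pm$ are bounded. By the $L^1$-Poincar\'e inequality on these rectangles, the means of $\varphi$ with respect to $b\mathbf 1_{Q_\pm}$ and to $h_\pm$ differ by at most $C\int_{Q_\pm}|\nabla\varphi|$. Therefore
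\begin{equation}\label{eq:flux}
\Big|\int\varphi\,(h_+-h_-)\,dm\Big|\le C\int\big(b+\mathbf 1_{Q_-\cup Q_+}\big)\lip\varphi\,dm .
\end{equation}
Since $f_s\ge cu^2$, the upper bound follows from \eqref{eq:resist} and Lemma \ref{lem:transport}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wild}}

Along a curve with parameter $s$, write $a=-\frac d{ds}\Ent$, write $w$ for the metric speed, and let $g=S_*$. After a time change with $ds/dt=\lambda$, the equality \eqref{eq:EDE} becomes
\begin{equation}\label{eq:quad}
a\lambda=\tfrac12\big(w^2\lambda^2+g^2\big).
\end{equation}

Along $(f_s)$ we have $a,w\in[c,C]$ and $g\le C\kappa$. Fix $\kappa$ so small that $a>wg$. This already shows that $S_*$ is not a strong upper gradient. Moreover, \eqref{eq:quad} has the root
\[
\lambda=\frac{a+\sqrt{a^2-w^2g^2}}{w^2},
\]
which is bounded above and below. With this time change, $-\frac d{dt}\Ent\ge a^2/w^2>g^2$.

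Along the heat flow from an $L^2$ density we have $a=g^2$ and $w\le g$, by Proposition \ref{prop:AGS}(iii). Here \eqref{eq:quad} has the root
\[
\lambda=\Big(1+\sqrt{1-w^2/g^2}\Big)^{-1}\in[\tfrac12,1],
\]
where we take $\lambda=1$ if $g=0$. With this time change, $-\frac d{dt}\Ent\le g^2$.

Given $s_1\in(0,\kappa]$, follow $(f_s)$ up to $s_1$ and then the heat flow from $f_{s_1}$, each with its time change. The result is a gradient flow with respect to $S_*$ that starts from $f_0$ and is defined for all times. It satisfies $-\frac d{dt}\Ent>S_*^2$ a.e.\ before the switching time and $-\frac d{dt}\Ent\le S_*^2$ a.e.\ after it. So different values of $s_1$ give different flows. None of them is $P_tf_0$ or the classical Neumann flow, since along both of these $-\frac d{dt}\Ent\le S_*^2$. This settles the planar case.

For $n=3$, take an open disc $B\supset\overline\Omega$ and put
\[
\Omega'=\big(B\times(-1,0)\big)\cup\big(\Omega\times(-1,1/\kappa)\big).
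\]
Every vertical fibre of this open set is an interval containing $-\frac12$. Hence the map
\[
(x,y,z)\mapsto\Big(x,y,\int_{-1/2}^z\frac{dz'}{\dist((x,y,z'),\partial\Omega')}\Big)
\]
is a homeomorphism of $\Omega'$ onto $B\times\R$.

Let $q(z)=\sqrt{2\kappa}\sin(\pi\kappa z)$ for $z>0$ and $q(z)=0$ for $z\le0$. Consider the densities $f_s(x,y)q(z)^2$ on $\Omega'$. Their entropy differs from $\Ent(f_s)$ by a constant, so \eqref{eq:rate} persists. Multiplying the Lipschitz approximations by $q$ shows that the Fisher information grows by at most $4\pi^2\kappa^2$, so Lemma \ref{lem:small} persists. Applying \eqref{eq:flux} in each horizontal slice and integrating against $q^2$ shows that Lemma \ref{lem:speed} persists. The argument above now applies verbatim. For $n>3$ use $\Omega'\times(0,1)^{n-3}$, with densities that do not depend on the new variables. \qed

\section{Facts on slopes and heat flows}\label{sec:facts}

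In this section $(X,d,m)$ is again arbitrary. The results are due to \cite{AGS14,Gi,GKO,Li}, or are minor variants of results there. For the variants we include the short proofs.

\begin{proposition}[{\cite[Sections 4, 6 and 7]{AGS14}}]\label{prop:AGS}\
\begin{enumerate}
\item[(i)] If $\Ch(u)<\infty$ and $c\le u\le C$, there are Lipschitz functions $u_n$ with the same bounds such that $u_n\to u$ and $\lip u_n\to|Du|$ in $L^2$.
\item[(ii)] The Fisher information is convex and weakly lower semicontinuous on $L^1_+$. It equals $\int|D\rho|^2/\rho\,dm$ if $\rho$ lies between two positive constants. For measures of finite entropy, $I\le S^2$.
\item[(iii)] The heat flow preserves mass and constant upper and lower bounds. It is a contraction for the $L^1$-norm, and thereby extends to $L^1$. Let $f\in L^2$ be nonnegative and $f_t=P_tf$. Then for $0\le s<t$ and bounded Lipschitz $\varphi$,
\[
\Ent(f_s)-\Ent(f_t)=\int_s^tI(f_r)\,dr,\qquad
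\Big|\int\varphi\,(f_t-f_s)\,dm\Big|\le\int_s^t\!\!\int|Df_r|\lip\varphi\,dm\,dr .
\]
If $f$ is a probability density, then $\mu_t=f_tm$ is locally absolutely continuous for $W_2$, and $|\dot\mu_t|^2\le I(f_t)$ a.e.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:relaxed}
If $\sigma$ is Lipschitz and lies between two positive constants, then
\[
S(\sigma)^2\le\int\frac{(\lip\sigma)^2}{\sigma}\,dm.
\]
For every probability density $\rho$ of finite entropy, $S_*(\rho)^2=I(\rho)$.
\end{lemma}

\begin{proof}
Let $L_r(x)$ be the supremum of $|\log\sigma(x)-\log\sigma(y)|/d(x,y)$ over $0<d(x,y)<r$. Let $\nu$ have the same mass as $\sigma m$, and put $W=W_2(\sigma m,\nu)$. Use convexity, and split an optimal coupling according to whether $d(x,y)<r$. This gives
\[
\Ent(\sigma)-\Ent(\nu)\le\int\log\sigma\,d(\sigma m-\nu)\le\|L_r\|_{L^2(\sigma m)}W+2\|\log\sigma\|_\infty\frac{W^2}{r^2}.
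\]
Letting $W\to0$ and then $r\to0$ proves the first claim.

Weak convergence with bounded entropy implies weak convergence in $L^1$. So $S_*^2\ge I$ by Proposition \ref{prop:AGS}(ii). Conversely, let $I(\rho)<\infty$, and truncate $\sqrt\rho$ at the levels $1/M$ and $M$. This does not increase $\Ch$, and the entropies of the squares stay bounded as $M\to\infty$. Approximate the truncations by Proposition \ref{prop:AGS}(i), square and normalize. The first claim and a diagonal argument then give $S_*(\rho)^2\le I(\rho)$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $f_s=f_0+s\xi\in L^1_+$ for $0\le s\le1$, and let $(\xi,G)$ satisfy \eqref{eq:dual}. Then
\[
W_2^2(f_0,f_1)\le\int_0^1\!\!\int\frac{G^2}{f_s}\,dm\,ds ,
\]
with the convention $0/0=0$.
\end{lemma}

\begin{proof}
This is Kuwada's argument \cite{GKO}. Let $\varphi$ be bounded and Lipschitz. Its Hopf--Lax transform $Q_s\varphi$ is bounded and Lipschitz in $(s,x)$, and it satisfies $\partial_sQ_s\varphi+\frac12(\lip Q_s\varphi)^2\le0$ for every $x$ and a.e.\ $s$ \cite[Section 3]{AGS14}. Hence
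\[
\frac d{ds}\int f_s\,Q_s\varphi\,dm\le\int\Big(G\lip Q_s\varphi-\frac12f_s(\lip Q_s\varphi)^2\Big)dm\le\frac12\int\frac{G^2}{f_s}\,dm .
\]
Integrate in $s$ and use Kantorovich duality.
\end{proof}

\begin{lemma}\label{lem:sub}
For finite measures $\mu,\nu$ of finite entropy, $S(\mu+\nu)^2\le S(\mu)^2+S(\nu)^2$.
\end{lemma}

\begin{proof}
We follow \cite{Gi}. Let $\lambda$ have finite entropy, let $\gamma$ be an optimal coupling of $\mu+\nu$ and $\lambda$, and put $\theta=d\mu/d(\mu+\nu)$. Let $\mu'$ and $\nu'$ be the second marginals of $\theta(x)\gamma$ and $(1-\theta(x))\gamma$. Then $\mu'+\nu'=\lambda$ and
\[
W_2^2(\mu,\mu')+W_2^2(\nu,\nu')\le W_2^2(\mu+\nu,\lambda).
\]
The density $d\mu'/d\lambda$ is the conditional expectation of $\theta(x)$ given the second variable. Jensen's inequality therefore gives $J(\mu',\nu')\le J(\mu,\nu)$. By \eqref{eq:J} this means
\[
\Ent(\mu+\nu)-\Ent(\lambda)\le\big(\Ent(\mu)-\Ent(\mu')\big)+\big(\Ent(\nu)-\Ent(\nu')\big).
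\]
Let $W_2(\mu+\nu,\lambda)\to0$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}[\cite{Li}]\label{prop:lisini}
Let $(\mu_t)_{t\in[0,T]}$ be an absolutely continuous curve in $\P(X)$ with square integrable speed. Then there is a probability measure $\pi$ on absolutely continuous paths $\gamma:[0,T]\to X$ such that $\gamma_t$ has law $\mu_t$ for every $t$, and $\int|\dot\gamma_t|^2d\pi\le|\dot\mu_t|^2$ for a.e.\ $t$.
\end{proposition}

In \cite{Li} the measures have finite second moments. The general case follows by applying that result to the metric $\min\{d,1\}$, which has the same absolutely continuous paths with the same speeds.

\end{document}
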